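\documentclass[10pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=false,pdfborder={0 0 0}]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\HF}{\widehat{\mathit{HF}}}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\newcommand{\PD}{\mathrm{PD}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Klein bottle surgeries and the surgery exact triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
DeYeso proved that if $8$-surgery on a genus two knot $K$ is the union of an $S^3$ knot complement and the twisted $I$-bundle over the Klein bottle, then the complement is a solid torus and $K=T(2,5)$. We give a short proof that uses no bordered Floer homology. A diffeomorphism supported near the Klein bottle determines the Floer homology of the surgery in half of its spin$^c$ structures. Surgery along a curve on the Klein bottle transfers this information to a Dehn filling of the knot complement, where it detects the unknot.
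\end{abstract}

\maketitle

\section{Introduction}

Let $S^3_{p/q}(K)$ be the manifold obtained by $p/q$-surgery on a knot $K\subset S^3$. Few slopes can produce a Klein bottle. Teragaito showed that such a slope is an integer multiple of four when $K$ is non-trivial and not cabled \cite{Te01}. Ichihara and Teragaito bounded its absolute value by $4g(K)+4$ for non-trivial knots, and by $4g(K)$ for hyperbolic knots \cite{IT03,IT05}. In genus two the latter bound is attained by $8$-surgery on the knot $6_2$.

A Klein bottle in a closed, orientable $3$-manifold $X$ gives a decomposition $X=M\cup_h N$, where $N$ is the twisted $I$-bundle over the Klein bottle and $h$ identifies the boundary tori. DeYeso settled the case of slope $8$ and genus two in which $M$ is the complement of a knot $J\subset S^3$.

\begin{theorem}[{\cite[Theorem 1.1]{DeY26}}]\label{thm:main}
Let $K\subset S^3$ have genus two, and suppose that $X=S^3_8(K)$ decomposes as $(S^3\setminus\nu J)\cup_h N$. Then $J$ is the unknot, $K=T(2,5)$, and $X$ is the Seifert fibered manifold $(-1;\frac12,\frac12,\frac25)$ over $S^2$.
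\end{theorem}

The main difficulty is to show that $J$ is trivial. In \cite{DeY26}, the immersed curves formulation of bordered Floer homology reduces this to an infinite family of gluings with $J$ a trefoil. That family is then excluded by computing the refined gradings on box tensor products of bordered modules.

We give a proof that treats all $J$ and all $h$ at once, using two constructions with the non-separating, two-sided curve $c$ on the Klein bottle. First, the Dehn twist along $c$ extends to a diffeomorphism of $X$ that acts on $H_1(X)=\Z/8\Z$ as multiplication by $5$. It follows that the four even spin$^c$ structures on $X$ have one-dimensional $\HF$ and correction terms $\pm\frac14$. Second, surgery along $c$ gives $S^3_{2/q}(J)\,\#\,(S^1\times S^2)$ for some odd $q$. The trace of this surgery and its exact triangle show that $S^3_{2/q}(J)$ is an L-space with correction terms $\pm\frac14$, which forces $J$ to be trivial. A determinant then identifies $X$. As in \cite{DeY26}, the last step from $X$ to $K$ is Ni and Zhang's theorem that $8$ is a characterizing slope for $T(2,5)$ \cite{NZ18}. We do not need Doig's classification of finite surgeries \cite{Doi15}.

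Both constructions have precedents. Diffeomorphisms that preserve a Klein bottle are classical in the study of prism manifolds \cite{Rub79}. Surgeries along $c$ appear in work of Boyer, Gordon, and Watson \cite{BGW13} and of Lidman and Watson \cite{LW14}. Equation \eqref{eq:twist} below is a form of the Dehn twisting invariance for $N$ proved in \cite{BGW13} by bordered methods. We obtain it by the argument that Ai and Peters used for torus bundles \cite{AP10}, with a Klein bottle in place of the torus fiber. For Dehn fillings of $N$, the existence of the rational homology cobordism in Proposition \ref{prop:transfer} is a case of Lecuona's result on complementary legs \cite{Lec19}. What we add is Lemma \ref{lem:even}, the comparison in Proposition \ref{prop:transfer}, and the observation that together they prove the theorem.

\section*{Organization}

All $3$-manifolds are compact, connected, and oriented, and Floer homology is taken over $\F=\F_2$. We write $M(\alpha)$ for the Dehn filling of $M$ along a slope $\alpha$, and $U$ for the unknot. As in \cite{DeY26}, the manifold $(-1;\frac12,\frac12,\frac25)$ is oriented as $S^3_8(T(2,5))$.

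Section \ref{sec:background} states the results we quote. Section \ref{sec:symmetry} constructs the diffeomorphism and treats gluings with $J$ trivial. Section \ref{sec:triangle} studies surgery along $c$, rules out non-trivial $J$, and proves Theorem \ref{thm:main}. Section \ref{sec:general}, which is not needed for the theorem, records what the argument gives with no assumption on $M$.

\section{Background Material}\label{sec:background}

\subsection{Correction terms and knot surgery}

Let $Y$ be a rational homology sphere and $\s\in\Spinc(Y)$. The dimension of $\HF(Y,\s)$ is odd, and $Y$ is an \emph{L-space} if this dimension is one for every $\s$. The dimension does not depend on the orientation of $Y$. If $\s_0$ is the torsion spin$^c$ structure on $S^1\times S^2$, then
\begin{equation}\label{eq:kunneth}
\dim\HF(Y\#(S^1\times S^2),\s\#\s_0)=2\dim\HF(Y,\s).
\end{equation}
These facts are in \cite{OS04c}. The correction term $d(Y,\s)\in\Q$ changes sign with the orientation, and is invariant under spin$^c$ rational homology cobordism \cite{OS03}.

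We use the standard affine identification of $\Spinc(S^3_{p/q}(K))$ with $\Z/p\Z$. Thus adding $1$ to a label corresponds to adding a fixed generator of $H^2(S^3_{p/q}(K))$.

\begin{theorem}[{\cite[Proposition 1.6]{NW15}}]\label{thm:NW}
A knot $K\subset S^3$ determines integers $V_0(K)\geq V_1(K)\geq\dots\geq0$, with $V_j(K)=0$ for $j\geq g(K)$, such that for coprime $p,q>0$ and $0\leq i<p$,
\[
d(S^3_{p/q}(K),i)=d(S^3_{p/q}(U),i)-2\max\{V_{\lfloor i/q\rfloor}(K),\,V_{\lceil (p-i)/q\rceil}(K)\}.
\]
\end{theorem}

For the unknot, $d(S^3_p(U),i)=((2i-p)^2-p)/4p$ \cite[Proposition 4.8]{OS03}. In particular $\R P^3$ has correction terms $\pm\frac14$. The large surgery theorem \cite{OS04b,Ras03,OS08} gives $\dim\HF(S^3_p(K),i)=1$ for $g(K)\leq i\leq p-g(K)$. For $X=S^3_8(K)$ with $g(K)=2$, we therefore know the following.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
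i & 0 & \pm1 & \pm2 & \pm3 & 4\\ \hline
d(X,i) & \frac74-2V_0(K) & \frac78-2V_1(K) & \frac14 & -\frac18 & -\frac14\\
\dim\HF(X,i) & \text{odd} & \text{odd} & 1 & 1 & 1
\end{array}
\end{equation}

\begin{theorem}[\cite{OS04a,OS05a,OS11}]\label{thm:Lspace}
Suppose that $S^3_r(K)$ is an L-space for some rational $r>0$, and let $\Delta_K(t)=\sum_j a_jt^j$ be the symmetrized Alexander polynomial. The non-zero $a_j$ are $\pm1$ and alternate in sign, the leading one is $a_{g(K)}=1$, and $V_0(K)=\sum_{j>0}ja_j$.
\end{theorem}

If such a knot is non-trivial, then $V_0(K)=n_1-n_2+n_3-\cdots$ with $g(K)=n_1>n_2>\dots>0$. Hence $V_0(K)>0$.

\begin{theorem}[{\cite[Theorem 1.6]{NZ18}}]\label{thm:NZ}
If there is an orientation-preserving homeomorphism $S^3_8(K)\cong S^3_8(T(2,5))$, then $K=T(2,5)$.
\end{theorem}

\subsection{Exact triangles}

Let $\Lambda$ be the universal Novikov field over $\F$. A closed curve $\eta$ in a closed $3$-manifold $Y$ determines a twisted group $\HF(Y;\Lambda_\eta)$, a vector space over $\Lambda$ that splits over $\Spinc(Y)$. When $Y$ is a rational homology sphere the twisting is trivial, so $\HF(Y,\s;\Lambda_\eta)\cong\HF(Y,\s)\otimes\Lambda$.

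\begin{theorem}[{\cite{OS04c}, \cite[Section 2.2 and Theorem 3.1]{AP10}}]\label{thm:triangle}
Let $E$ have torus boundary. Let $Y_1,Y_2,Y_3$ be its fillings along three slopes of pairwise distance one, in a suitable cyclic order.
\begin{enumerate}
\item The $2$-handle cobordisms induce an exact triangle
\[
\cdots\to\HF(Y_1)\to\HF(Y_2)\to\HF(Y_3)\to\HF(Y_1)\to\cdots.
\]
\item For any closed curve $\eta\subset E$, they also induce an exact triangle of the groups $\HF(Y_k;\Lambda_\eta)$.
\item If $Y_k$ contains a sphere with non-zero algebraic intersection with $\eta$, then $\HF(Y_k;\Lambda_\eta)=0$.
\end{enumerate}
\end{theorem}

(The first arXiv version of \cite{AP10} is written over $\R$. Its proof adapts the mod $2$ argument of \cite{OS05b} and applies unchanged over $\F$.)

Each map in these triangles is a sum over the spin$^c$ structures on a cobordism containing $E\times[0,1]$. It can therefore only connect spin$^c$ structures that agree on $E$, and so both triangles split as direct sums over $\Spinc(E)$.

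\section{Gluings and a symmetry}\label{sec:symmetry}

Theorem \ref{thm:main} will follow from three lemmas. Lemma \ref{lem:even} determines the column $i=0$ of \eqref{eq:table}, Lemma \ref{lem:trivial} identifies $X$ and $K$ when $J$ is trivial, and Lemma \ref{lem:nontrivial} shows that $J$ is always trivial. We prove the first two here.

\subsection{Gluings}

Give $T^2=\R^2/\Z^2$ coordinates $(u,v)$, and take as a model
\[
N=(T^2\times[-1,1])/\iota,\qquad \iota(u,v,t)=(u+\tfrac12,-v,-t).
\]
The Klein bottle $P$ is the image of $T^2\times\{0\}$, and $\partial N=T^2\times\{1\}$. Let $\phi_0$ and $\phi_1$ be the slopes of the $v$-circles and the $u$-circles on $\partial N$, respectively. We use $h$ to regard them as slopes on $\partial M$ as well. The $u$-circles give $N$ a Seifert fibration over $D^2(2,2)$.

Let $c\subset P$ be the image of the circle $u=0$. It is two-sided in $P$, and its complement is an annulus. Let $x,x'\subset P$ be the images of the circles $v=0$ and $v=\frac12$, oriented by increasing $u$. These are one-sided. In $H_1(N)=\Z\langle x\rangle\oplus(\Z/2\Z)\langle c\rangle$ we have
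\[
\phi_0=c,\qquad \phi_1=2x,\qquad x'=x+c,
\]
where the last relation is the boundary of the square $0\leq u,v\leq\frac12$.

Call $M$ a \emph{homology solid torus} if $H_1(M)\cong\Z$ and $H_1(\partial M)\to H_1(M)$ is onto. The kernel is then generated by a primitive class $\lambda$. Every $S^3$ knot complement is an example, with $\lambda$ the Seifert longitude.

\begin{proposition}\label{prop:homology}
Let $X=M\cup_hN$, where $M$ is a homology solid torus and $|H_1(X)|=8$. Then $x$ generates $H_1(X)$ and $c=4x$. Up to sign, $\lambda=m\phi_0+2\phi_1$ with $m$ odd.
\end{proposition}

\begin{proof}
Write $\lambda=m\phi_0+n\phi_1$ with $m,n$ coprime and $n\geq0$. By Mayer--Vietoris,
\[
H_1(X)=H_1(N)/\langle\lambda\rangle=\langle x,c\mid 2c=0,\ mc+2nx=0\rangle.
\]
The determinant of this presentation is $\pm4n$, so $n=2$. Then $m$ is odd, and the second relation gives $c=4x$.
\end{proof}

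\subsection{Twisting along the Klein bottle}

\begin{lemma}\label{lem:even}
Let $X=S^3_8(K)=M\cup_hN$, where $g(K)=2$ and $M$ is a homology solid torus. Then $V_0(K)=1$, and every even $i\in\Z/8\Z$ satisfies
\[
\dim\HF(X,i)=1\qquad\text{and}\qquad |d(X,i)|=\tfrac14.
\]
\end{lemma}

\begin{proof}
Choose a smooth function $\theta\colon[-1,1]\to\R$ that vanishes near $1$ and satisfies $\theta(t)+\theta(-t)=1$. The map
\[
(u,v,t)\mapsto(u,v+\theta(t),t)
\]
of $T^2\times[-1,1]$ commutes with $\iota$ and is the identity near the boundary. It therefore descends to $N$, and extends by the identity on $M$ to an orientation-preserving diffeomorphism $f$ of $X$. Since $\theta(0)=\frac12$, we have $f(x)=x'$. By Proposition \ref{prop:homology}, $x$ generates $H_1(X)$ and $x'=x+c=5x$. So $f$ acts as multiplication by $5$ on $H_1(X)\cong H^2(X)$.

It follows that $f$ acts on $\Spinc(X)$ by $i\mapsto 5i+e$ for some $e\in\Z/8\Z$. This action preserves $d$ and $\dim\HF$. Reading the correction terms in \eqref{eq:table} modulo $2$, we see that $0$ is sent to $0$ or $4$, and that $1$ is not sent to $5=-3$. Hence $e=4$. Thus $\dim\HF(X,0)=\dim\HF(X,4)=1$ and $d(X,0)=d(X,4)=-\frac14$, which gives $V_0(K)=1$. The other even labels are covered by \eqref{eq:table}.
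\end{proof}

\subsection{Gluings with $J$ trivial}

\begin{lemma}\label{lem:trivial}
Let $X=S^3_8(K)=M\cup_hN$, where $g(K)=2$ and $M$ is a solid torus. Then $X=(-1;\frac12,\frac12,\frac25)$ and $K=T(2,5)$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:homology}, $X=N(m\phi_0+2\phi_1)$ with $m$ odd, so $X$ is Seifert fibered over $S^2(2,2,|m|)$. We find $|m|$ by describing the unique connected double cover $\widetilde X$ of $X$ in two ways.

First, $\widetilde X$ is obtained by filling the two ends of $T^2\times[-1,1]$ along $m\phi_0+2\phi_1$ and $-m\phi_0+2\phi_1$. It is a lens space with $|H_1(\widetilde X)|=4|m|$. In particular $X$ is a Seifert manifold with finite fundamental group. It is therefore elliptic \cite{Sco83}, and so an L-space \cite[Proposition 2.3]{OS05a}. Theorem \ref{thm:Lspace} and Lemma \ref{lem:even} give $a_2=1$ and $a_1+2a_2=V_0(K)=1$. Hence $\Delta_K(t)=t^2-t+1-t^{-1}+t^{-2}$.

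Second, $\widetilde X$ is $4$-surgery on the null-homologous lift of $K$ to its branched double cover. This gives $|H_1(\widetilde X)|=4|\Delta_K(-1)|=20$, and so $|m|=5$.

Thus $X$ is Seifert fibered over $S^2(2,2,5)$, as is $S^3_8(T(2,5))$ \cite{Mos71}. The manifold $(b;\frac12,\frac12,\frac k5)$ with $0<k<5$ has first homology of order $4|5b+5+k|$. This equals $8$ only for $(-1;\frac12,\frac12,\frac25)$ and its reverse $(-2;\frac12,\frac12,\frac35)$. Hence $X\cong\pm S^3_8(T(2,5))$. By \eqref{eq:table}, both $X$ and $S^3_8(T(2,5))$ have $-\frac18$ as a correction term and neither has $\frac18$, so the sign is positive. Theorem \ref{thm:NZ} now gives $K=T(2,5)$.
\end{proof}

\begin{remark}
One could stop as soon as $X$ is known to be an L-space, by quoting the later theorem of Farber, Reinoso, and Wang that $T(2,5)$ is the only genus two knot with a positive L-space surgery \cite{FRW24}. The proof above avoids that result.
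\end{remark}

\section{Gluings and exact triangles}\label{sec:triangle}

\subsection{Surgery along $c$}

Let $X=M\cup_hN$ be any gluing, and put $Y=M(\phi_0)$ and $E=X\setminus\nu c$. The annulus $A=P\cap E$ meets $\partial E$ in two parallel longitudes of $c$. Let $\phi$ be their slope, and put $Z=E(\phi)$. Capping off $A$ with two meridian disks of the filling torus gives a sphere $S\subset Z$.

Since $x$ is one-sided in $P$ and $X$ is orientable, $x$ has a push-off $\eta\subset E$ that meets $P$ transversely in a single point. Then $\eta$ meets $S$ once, and so $S$ is non-separating.

Cutting $E$ along $A$ leaves the complement of a regular neighborhood of $P$, which is $M$. The two meridian disks cut the filling torus into two $2$-handles, attached to $M$ along parallel curves of slope $\phi_0$. So $Z$ cut along $S$ is $Y$ with two open balls removed, and
\[
Z\cong Y\#(S^1\times S^2).
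\]

\begin{proposition}\label{prop:transfer}
Suppose that $X=M\cup_hN$ and $Y=M(\phi_0)$ are rational homology spheres. For every $\s\in\Spinc(Y)$ there is some $\ft\in\Spinc(X)$ such that $d(Y,\s)=d(X,\ft)$ and
\[
\dim\HF(Y,\s)\leq\dim\HF(X,\ft)+\dim\HF(X,\ft+\PD[c]).
\]
\end{proposition}

\begin{proof}
Build a cobordism $W$ from $Y$ to $X$ by attaching a $1$-handle to reach $Z$, and then a $2$-handle along the core $c^*$ of the filling torus to undo the surgery. The group $H_1(Z)/\langle c^*\rangle\cong H_1(X)/\langle c\rangle$ is finite, so the $2$-handle runs over the $1$-handle a non-zero number of times algebraically. Hence $W$ is a rational homology cobordism. Since $H^3(W,Y;\Z)=0$, the structure $\s$ extends over $W$. Fix an extension and let $\ft$ be its restriction to $X$. Then $d(Y,\s)=d(X,\ft)$.

The extension is torsion because $H^2(W;\Q)=0$, so it restricts to $\s\#\s_0$ on $Z$. In particular $\s\#\s_0$ and $\ft$ agree on $E$. For a filling $Q$ of $E$, let $r(Q)$ be the total dimension of $\HF(Q)$ in the spin$^c$ structures that agree with $\ft$ on $E$. The kernel of $H^2(X)\to H^2(E)$ is generated by $\PD[c]$, which has order at most two. Together with \eqref{eq:kunneth}, this gives
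\[
2\dim\HF(Y,\s)\leq r(Z),\qquad r(X)\leq\dim\HF(X,\ft)+\dim\HF(X,\ft+\PD[c]).
\]
It remains to show that $r(Z)\leq2r(X)$.

Let $\mu_c$ be the meridian of $c$, and apply Theorem \ref{thm:triangle} to $X=E(\mu_c)$, $Z=E(\phi)$, and $X'=E(\mu_c+\phi)$. Since $b_1(E)=1$, exactly one filling of $E$ has $b_1>0$. That filling is $Z$, so $X'$ is a rational homology sphere. The curve $\eta$ meets $S$ once, so $\HF(Z;\Lambda_\eta)=0$. The summand of the twisted triangle corresponding to $\ft|_E$ now shows that
\begin{equation}\label{eq:twist}
r(X')=r(X).
\end{equation}
The same summand of the untwisted triangle gives $r(Z)\leq r(X)+r(X')=2r(X)$.
\end{proof}

\subsection{Ruling out non-trivial $J$}

\begin{lemma}\label{lem:nontrivial}
Let $X=S^3_8(K)=(S^3\setminus\nu J)\cup_hN$ with $g(K)=2$. Then $J$ is the unknot.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:homology}, $\phi_0$ has distance two from the Seifert longitude of $J$. So up to orientation $Y=S^3_{2/q}(J')$, where $q>0$ is odd and $J'$ is $J$ or its mirror. Since $S^3_{2/q}(U)=\R P^3$, Theorem \ref{thm:NW} shows that the correction terms of $Y$ lie in $\frac14\Z$.

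Given $\s\in\Spinc(Y)$, let $i\in\Z/8\Z$ be the label of the structure $\ft$ from Proposition \ref{prop:transfer}. Then $d(X,i)=d(Y,\s)\in\frac14\Z$, so $i$ is even by \eqref{eq:table}. The label of $\ft+\PD[c]$ is $i+4$, which is also even. Proposition \ref{prop:transfer} and Lemma \ref{lem:even} give
\[
|d(Y,\s)|=\tfrac14\qquad\text{and}\qquad\dim\HF(Y,\s)\leq2.
\]
The dimension is odd, so it equals one. Thus $S^3_{2/q}(J')$ is an L-space whose correction terms have absolute value $\frac14$. Theorem \ref{thm:NW}, applied to the label $0$, gives $2V_0(J')\leq\frac12$, and so $V_0(J')=0$. By Theorem \ref{thm:Lspace} the knot $J'$ is trivial, and hence so is $J$.
\end{proof}

\begin{remark}
The correction terms of $S^3_2(T(2,3))$ are $-\frac74$ and $-\frac14$. Proposition \ref{prop:transfer} therefore recovers the grading difference of $\frac32$ that is computed for the trefoil gluings in \cite[Section 4]{DeY26}.
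\end{remark}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:nontrivial} shows that $J$ is the unknot. Its complement is a solid torus, so Lemma \ref{lem:trivial} gives $X=(-1;\frac12,\frac12,\frac25)$ and $K=T(2,5)$.
\end{proof}

\section{The situation for general $M$}\label{sec:general}

Most of the argument does not use that $M$ embeds in $S^3$. It constrains every Klein bottle in an $8$-surgery on a genus two knot, including the one in $S^3_8(6_2)$. The first assertion below also appears in \cite[Section 5]{DeY26}.

\begin{proposition}
Let $X=S^3_8(K)=M\cup_hN$ with $g(K)=2$. Then $M$ is a homology solid torus. The filling $Y=M(\phi_0)$ is an L-space with $H_1(Y)\cong\Z/2\Z$, and its correction terms have absolute value $\frac14$.
\end{proposition}

\begin{proof}
The class $x$ has odd intersection with $P$, so it generates $H_1(X)\cong\Z/8\Z$. Hence $H_1(M,\partial M)\cong H_1(X,N)=0$. By duality $H^2(M)=0$, and since $\chi(M)=0$ it follows that $M$ is a homology solid torus. Proposition \ref{prop:homology} then gives $H_1(Y)\cong\Z/2\Z$.

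Both spin$^c$ structures on $Y$ have $c_1=0$, so each comes from a spin structure. That spin structure bounds a spin $4$-manifold $B$, and $d(Y,\s)\equiv-\sigma(B)/4\pmod2$ by \cite[Theorem 1.2]{OS03}. So $d(Y,\s)\in\frac14\Z$. As in the proof of Lemma \ref{lem:nontrivial}, the structure $\ft$ from Proposition \ref{prop:transfer} has an even label, and Lemma \ref{lem:even} gives $|d(Y,\s)|=\frac14$ and $\dim\HF(Y,\s)=1$.
\end{proof}

\begin{thebibliography}{BGW13}

\bibitem[AP10]{AP10} Y. Ai and T. D. Peters, \emph{The twisted Floer homology of torus bundles}, Algebr. Geom. Topol. \textbf{10} (2010), 679--695. Numbering follows arXiv:0806.3487v1.

\bibitem[BGW13]{BGW13} S. Boyer, C. McA. Gordon, and L. Watson, \emph{On L-spaces and left-orderable fundamental groups}, Math. Ann. \textbf{356} (2013), 1213--1245.

\bibitem[DeY26]{DeY26} R. DeYeso III, \emph{Integral Klein bottle surgeries and Heegaard Floer homology}, Quantum Topol. (2026), DOI 10.4171/QT/264. References to its contents are to arXiv:2009.10197.

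\bibitem[Doi15]{Doi15} M. I. Doig, \emph{Finite knot surgeries and Heegaard Floer homology}, Algebr. Geom. Topol. \textbf{15} (2015), 667--690.

\bibitem[FRW24]{FRW24} E. Farber, B. Reinoso, and L. Wang, \emph{Fixed-point-free pseudo-Anosov homeomorphisms, knots and the cinquefoil}, Geom. Topol. \textbf{28} (2024).

\bibitem[IT03]{IT03} K. Ichihara and M. Teragaito, \emph{Klein bottle surgery and genera of knots}, Pacific J. Math. \textbf{210} (2003), 317--333.

\bibitem[IT05]{IT05} K. Ichihara and M. Teragaito, \emph{Klein bottle surgery and genera of knots, II}, Topology Appl. \textbf{146/147} (2005), 195--199.

\bibitem[Lec19]{Lec19} A. G. Lecuona, \emph{Complementary legs and rational balls}, Michigan Math. J. \textbf{68} (2019); arXiv:1701.01980.

\bibitem[LW14]{LW14} T. Lidman and L. Watson, \emph{Nonfibered L-space knots}, Pacific J. Math. \textbf{267} (2014), 423--429.

\bibitem[Mos71]{Mos71} L. Moser, \emph{Elementary surgery along a torus knot}, Pacific J. Math. \textbf{38} (1971), 737--745.

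\bibitem[NW15]{NW15} Y. Ni and Z. Wu, \emph{Cosmetic surgeries on knots in $S^3$}, J. Reine Angew. Math. \textbf{706} (2015), 1--17.

\bibitem[NZ18]{NZ18} Y. Ni and X. Zhang, \emph{Finite Dehn surgeries on knots in $S^3$}, Algebr. Geom. Topol. \textbf{18} (2018), 441--492.

\bibitem[OS03]{OS03} P. Ozsv\'ath and Z. Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. \textbf{173} (2003), 179--261.

\bibitem[OS04a]{OS04a} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and genus bounds}, Geom. Topol. \textbf{8} (2004), 311--334.

\bibitem[OS04b]{OS04b} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math. \textbf{186} (2004), 58--116.

\bibitem[OS04c]{OS04c} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and three-manifold invariants: properties and applications}, Ann. of Math. (2) \textbf{159} (2004), 1159--1245.

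\bibitem[OS05a]{OS05a} P. Ozsv\'ath and Z. Szab\'o, \emph{On knot Floer homology and lens space surgeries}, Topology \textbf{44} (2005), 1281--1300.

\bibitem[OS05b]{OS05b} P. Ozsv\'ath and Z. Szab\'o, \emph{On the Heegaard Floer homology of branched double-covers}, Adv. Math. \textbf{194} (2005), 1--33.

\bibitem[OS08]{OS08} P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology and integer surgeries}, Algebr. Geom. Topol. \textbf{8} (2008), 101--153.

\bibitem[OS11]{OS11} P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology and rational surgeries}, Algebr. Geom. Topol. \textbf{11} (2011), 1--68.

\bibitem[Ras03]{Ras03} J. Rasmussen, \emph{Floer homology and knot complements}, Ph.D. thesis, Harvard University, 2003.

\bibitem[Rub79]{Rub79} J. H. Rubinstein, \emph{On $3$-manifolds that have finite fundamental group and contain Klein bottles}, Trans. Amer. Math. Soc. \textbf{251} (1979), 129--137.

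\bibitem[Sco83]{Sco83} P. Scott, \emph{The geometries of $3$-manifolds}, Bull. London Math. Soc. \textbf{15} (1983), 401--487.

\bibitem[Te01]{Te01} M. Teragaito, \emph{Creating Klein bottles by surgery on knots}, J. Knot Theory Ramifications \textbf{10} (2001), 781--794.

\end{thebibliography}

\end{document}
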